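\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[left=22.5mm,right=22.5mm,top=38mm,bottom=34mm]{geometry}

\newcommand{\spa}{\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\kbar}{{\bar{k}}}
\newcommand{\ks}{{k_s}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\rBr}{\widetilde{\mathrm{Br}}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\cH}{\check{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\id}{id}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
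\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[subsection]{Construction}
\numberwithin{equation}{subsection}
\begin{document}

\title{Theta groups and the boundedness of the Brauer group of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D'Addezio's theorem that the transcendental Brauer group of an abelian variety $A$ over a finitely generated field of characteristic $p>0$ has finite exponent, together with his criterion for this group to be finite. Using the Frobenius, we show that every Brauer class which is trivial at the origin comes from a central extension of some $A[m]$ by $\Gm$ over the ground field. We then apply the Tate conjecture for homomorphisms to the commutator of this extension. The argument needs neither the representability of flat cohomology nor its comparison with crystalline cohomology.
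\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a finitely generated field $k$ of characteristic $p>0$, and let $\ks\subseteq\kbar$ be a separable and an algebraic closure of $k$. The \textit{transcendental Brauer group} $\Br(A_\ks)^k$ is the image of $\Br(A)$ in $\Br(A_\ks)$. Its prime-to-$p$ part is finite by the work of Skorobogatov and Zarhin (\cite{SZ08}, and \cite{Zar14} for $p=2$). D'Addezio found that its $p$-primary part can be infinite, and he proved the following theorem, \cite[Thm. 1.1]{DAd24}. The purpose of this article is to give a simpler proof of it.

\begin{theo}[Theorems \ref{bounded:t} and \ref{finite:t}]\label{i-main:t}
For $A$ and $k$ as above, $\Br(A_\ks)^k$ is the direct sum of a finite group and a $p$-group of finite exponent. It is finite whenever $H^2(A_\kbar,W\calO_{A_\kbar})$ is finitely generated over $W(\kbar)$.
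\end{theo}

We know of two earlier proofs. The original one goes through a Tate conjecture for $H^2(A,\Z_p(1))$. Skorobogatov later gave a shorter proof of the first assertion, \cite[Thm. 3.2]{Sko24}, based on a K\"unneth formula for the flat cohomology of $A\times A$. Both start from the Tate conjecture for homomorphisms of abelian varieties, which at the prime $p$ is due to de Jong (Theorem \ref{tate:t}). To pass from homomorphisms to Brauer classes, both use three further tools:
\begin{enumerate}
\item the theorem of Bragg and Olsson \cite{BO21} that the second fppf direct image of $\mu_{p^n}$ is representable;
\item a comparison between flat and crystalline cohomology, via the de Rham--Witt complex;
\item the structure theorem which says that the $p$-primary part of a geometric Brauer group is the sum of finitely many copies of $\mathbb{Q}_p/\Z_p$ and a group of finite exponent.
\end{enumerate}
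We also start from Theorem \ref{tate:t}, but we use none of (1)--(3). We do not quote any finiteness theorem for transcendental Brauer groups either, since the same argument covers the prime-to-$p$ part. The main step is the following.

\begin{prop}[Proposition \ref{theta:p}]
Over any field of characteristic $p$, a class $\alpha\in\Br(A)$ which is trivial at the origin comes from a central extension $1\to\Gm\to\calG\to A[m]\to 1$ for some $m\geq 1$.
\end{prop}

The reason is that Frobenius acts on Brauer groups as multiplication by $p$, while the isogeny $[p]$ factors through Frobenius. It follows that $\alpha$ is split by some $[m]\colon A\to A$, and one can compute with \v{C}ech cocycles for this covering.

\spa

The commutator of $\calG$ is a homomorphism $u\colon A[m]\to A^\vee[m]$. It is defined over $k$ by construction, so there is nothing to descend from $\kbar$. Theorem \ref{tate:t} and a noetherian argument give an integer $N$, independent of $m$ and $u$, such that $Nu$ extends to a homomorphism $A\to A^\vee$. Then $2N$ times the extension $\calG$ has the same commutator as the theta group of a line bundle, which forces $2N\alpha$ to vanish over $\ks$. The second assertion of Theorem \ref{i-main:t} follows by counting commutators. Crystalline cohomology appears only in a slope computation, which turns the hypothesis on $H^2(A_\kbar,W\calO_{A_\kbar})$ into a condition on the $p$-rank. The flat Tate conjecture of \cite{DAd24} is now a consequence of the theorem (Corollary \ref{flat:c}).

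\spa

Several of the ingredients are not new. The strategy of comparing Brauer classes with homomorphisms $A[m]\to A^\vee[m]$ is that of \cite{SZ08} and \cite{DAd24}. Splitting Brauer classes by isogenies goes back to Berkovich \cite{Ber72} and Hoobler \cite{Hoo72}. Gallardo, Hernandez, and Mathur \cite{GHM26} have recently done this over an arbitrary base, using (1). The action of Frobenius on Brauer groups is classical (see \cite{KOS76}). Theta groups are Mumford's, \cite[\S 23]{Mum70}. They were related to Brauer classes by Elencwajg and Narasimhan \cite{EN83} for complex tori, and by Brion \cite{Bri13} over algebraically closed fields, mostly in degree prime to $p$. Finally, the prime-to-$p$ part of Proposition \ref{uniform:p} is essentially \cite[Thm. 2.6]{Zar14}, and the stabilisation over $\kbar$ in its proof is known from work of Oort, Vasiu, and Gabber (see \cite[Lem. 2.1 and \S 7]{LNV13}). Our contribution is to produce theta groups for classes of any order over an imperfect field, and to deduce Theorem \ref{i-main:t} from them.

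\subsection{Outline of the article}
In \S\ref{prel:s} we prove two lemmas on the splitting of Brauer classes and we construct the integer $N$. In \S\ref{theta:s} we attach a theta group to a Brauer class and we study commutators. In \S\ref{main:s} we prove Theorem \ref{i-main:t} and deduce the flat Tate conjecture.

\section{Notation}\label{nota:s}

Throughout, $k$ is a field of characteristic $p>0$ and $A$ is an abelian variety of dimension $g$ over $k$. The field is finitely generated only where we say so. Homomorphisms are homomorphisms of group schemes over the ground field, and formulas involving points refer to points with values in any $k$-scheme. We write $[n]$ for multiplication by $n$ on $A$ and $A[n]$ for its scheme-theoretic kernel.

\spa

Cohomology of group schemes is fppf cohomology. For smooth commutative group schemes it agrees with \'etale cohomology, \cite[Thm. 11.7]{Gro68}. We put $\Br(X):=H^2(X,\Gm)$, which is a torsion group when $X$ is a smooth variety. We write $\rBr(A)$ for the kernel of the restriction $\Br(A)\to\Br(k)$ to the origin, so that $\Br(A)=\Br(k)\oplus\rBr(A)$.

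\spa

We use the basic theory of abelian varieties as in \cite{Mum70}. In particular, $\Pic_{A/k}$ is smooth with identity component $A^\vee$, the \'etale quotient $\Pic_{A/k}/A^\vee$ is torsion-free, and translations act trivially on both $A^\vee$ and $\Pic_{A/k}/A^\vee$. If $S$ is a finite $k$-scheme, then $\Pic(S)=0$, so that
$$\Gm(A\times S)=\Gm(S)\qquad\text{and}\qquad \Pic(A\times S)=\Pic_{A/k}(S).$$

\section{Preliminary results}\label{prel:s}

\subsection{}
Let $Y\to X$ be a finite locally free surjective morphism, and write $\Br(Y/X)$ for the kernel of $\Br(X)\to\Br(Y)$. The \v{C}ech spectral sequence $\cH^i(Y/X,H^j(-,\Gm))\Rightarrow H^{i+j}(X,\Gm)$ of \cite[Prop. III.2.7]{Mil80} gives an exact sequence
\begin{equation}\label{cech:e}
\cH^0(Y/X,\Pic)\xrightarrow{d}\cH^2(Y/X,\Gm)\to\Br(Y/X)\to\cH^1(Y/X,\Pic),
\end{equation}
which is functorial in the morphism $Y\to X$. The map $d$ is the usual obstruction to descent: one chooses an isomorphism between the two pullbacks of a line bundle to $Y\times_XY$ and takes its failure to satisfy the cocycle condition.

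We first apply this to field extensions. Part (i) below is a case of \cite[Prop. 5.6]{Gro68} and \cite[Cor. 3.4]{DAd24}, which we prove directly.

\begin{lemm}\label{field:l}
\leavevmode
\begin{enumerate}
\item[(i)] The morphism $\Br(A_\ks)\to\Br(A_\kbar)$ is injective.
\item[(ii)] If $\beta\in\rBr(A)[n]$ vanishes over $\kbar$, then $[2n]^*\beta=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
A class which vanishes over $\kbar$ vanishes over some finite extension $L/k$. By \S\ref{nota:s}, the \v{C}ech complex of $\Gm$ for $A_L\to A$ is the same as the one for $\Spec(L)\to\Spec(k)$. The image of $\cH^2(A_L/A,\Gm)$ in $\Br(A)$ therefore lies in $\Br(k)$, and (\ref{cech:e}) gives an injection
$$\rBr(A)\cap\Br(A_L/A)\hookrightarrow\cH^1(L/k,\Pic_{A/k})\subseteq H^1(k,\Pic_{A/k})$$
which commutes with pullback by endomorphisms of $A$.

If $k$ is separably closed, then $\Br(k)=0$, and $H^1(k,\Pic_{A/k})=0$ because $\Pic_{A/k}$ is smooth. This proves (i). By the theorem of the cube, \cite[\S 6, Cor. 3]{Mum70}, we have
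$$[2n]^*=n(2n+1)+n(2n-1)[-1]^*$$
on the $\kbar$-points of $\Pic_{A/k}$, hence on $\Pic_{A/k}$ by smoothness. So $[2n]^*$ kills $H^1(k,\Pic_{A/k})[n]$, which proves (ii).
\end{proof}

\begin{lemm}\label{frob:l}
If $k$ is algebraically closed, then $[n]^*$ kills $\Br(A)[n]$ for every $n\geq1$. If moreover $p\nmid n$, then $\Br(A)[n]$ is finite.
\end{lemm}

\begin{proof}
We may treat separately the case $p\nmid n$ and the case $n=p^s$. In the first case, the Kummer sequence shows that $\Br(A)[n]$ is a quotient of the finite group $H^2(A,\mu_n)\simeq\bigwedge^2H^1(A,\Z/n)$, on which $[n]^*$ acts as $n^2=0$ (see \cite[\S 15]{Mil86}).

In the second case, write $[n]=V\circ F$, where $F\colon A\to A^{(n)}$ is the $s$-fold relative Frobenius. The projection $w\colon A^{(n)}\to A$ is an isomorphism of schemes because $k$ is perfect, and $F\circ w$ is the $s$-th power of the absolute Frobenius of $A^{(n)}$. The absolute Frobenius of an $\Fp$-scheme acts as the identity on its \'etale topos and as the $p$-th power on $\Gm$, so it acts on the Brauer group as multiplication by $p$. For $\alpha\in\Br(A)[n]$ we get
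$$w^*[n]^*\alpha=(F\circ w)^*V^*\alpha=nV^*\alpha=0,$$
and therefore $[n]^*\alpha=0$.
\end{proof}

The next theorem is the only arithmetic input of the article.

\begin{theo}[Tate, Zarhin, Mori, de Jong]\label{tate:t}
Let $A$ and $B$ be abelian varieties over a finitely generated field of characteristic $p$.
\begin{enumerate}
\item[(i)] For every prime $\ell$, the map $\Hom(A,B)\otimes\Z_\ell\to\Hom(A[\ell^\infty],B[\ell^\infty])$ is bijective.
\item[(ii)] For all but finitely many primes $\ell$, the map $\Hom(A,B)\to\Hom(A[\ell],B[\ell])$ is surjective.
\end{enumerate}
\end{theo}

Part (i) is \cite[Thm. 2.6]{deJ98} when $\ell=p$. For the rest, see \cite[Thm. 1.2 and Cor. 2.7]{Zar14}.

\begin{prop}\label{uniform:p}
For $A$ and $B$ as in Theorem \ref{tate:t}, there is an integer $N\geq1$ such that, for every $m\geq1$ and every homomorphism $u\colon A[m]\to B[m]$, the multiple $Nu$ extends to a homomorphism $A\to B$.
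\end{prop}

\begin{proof}
Fix a prime $\ell$. The groups $H_n:=\Hom(A[\ell^n],B[\ell^n])$ form an inverse system under restriction. It is a subsystem of the analogous system $(\bar H_n)$ over $\kbar$. Recall that if, for each $n$, the images in the $n$-th term of an inverse sequence stabilise, then the stable image is the image of the inverse limit.

Each $\bar H_n$ is the group of $\kbar$-points of an affine algebraic group, since being a morphism of Hopf algebras is a closed condition on a linear map. The transition maps are homomorphisms of algebraic groups. Their images in $\bar H_n$ are thus closed, and they stabilise by noetherianity. The inverse limit $\Hom(A_\kbar[\ell^\infty],B_\kbar[\ell^\infty])$ is a finitely generated $\Z_\ell$-module (by Dieudonn\'e theory when $\ell=p$). As $\ell^n\bar H_n=0$, the stable image in $\bar H_n$ is finite.

It follows that the images of $H_{n'}\to H_n$ are finite for $n'\gg n$, so they stabilise as well. By Theorem \ref{tate:t}(i), there is then an integer $c\geq0$ such that
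\begin{equation}\label{stable:e}
\mathrm{im}(H_{c+1}\to H_1)=\mathrm{im}(\Hom(A,B)\to H_1).
\end{equation}
By Theorem \ref{tate:t}(ii), we can take $c=0$ for all but finitely many $\ell$.

We show by induction on $n$ that $\ell^cu$ extends to $A$ for every $u\in H_n$. For $n\leq c$ we have $\ell^cu=0$. For $n>c$, (\ref{stable:e}) gives $f\in\Hom(A,B)$ such that $u-f$ vanishes on $A[\ell]$. Since $[\ell]$ identifies $A[\ell^n]/A[\ell]$ with $A[\ell^{n-1}]$, we can write $u-f=v\circ[\ell]$ with $v\in H_{n-1}$. By induction $\ell^cv$ extends to some $f'\in\Hom(A,B)$, and then $\ell^cf+\ell f'$ extends $\ell^cu$.

Decomposing $A[m]$ into its primary components, we see that the product $N$ of the integers $\ell^c$ has the required property.
\end{proof}

\section{Constructing a theta group}\label{theta:s}

\begin{cons}\label{theta:c}
The covering $[m]\colon A\to A$ is an $A[m]$-torsor, so the terms of its \v{C}ech nerve are the schemes $A\times A[m]^i$. By \S\ref{nota:s}, its \v{C}ech complexes for $\Gm$ and $\Pic$ are the standard complexes of group cochains
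$$\Mor(A[m]^\bullet,\Gm)\qquad\text{and}\qquad\Mor(A[m]^\bullet,\Pic_{A/k}),$$
where $A[m]$ acts trivially on $\Gm$ and by translations on $\Pic_{A/k}$. We write $\Theta_m(A)$ for the second cohomology group of the first complex. It classifies the \textit{theta groups} over $A[m]$, that is, the central extensions of $k$-group schemes
$$1\to\Gm\to\calG\to A[m]\to1.$$
Indeed, every such extension has a section as a scheme, because $\Pic(A[m])=0$. The sequence (\ref{cech:e}) becomes
\begin{equation}\label{theta:e}
\Pic(A)^{A[m]}\xrightarrow{\theta_m}\Theta_m(A)\xrightarrow{b_m}\ker\big([m]^*\colon\Br(A)\to\Br(A)\big)\to H^1(A[m],\Pic_{A/k}),
\end{equation}
where the last term is the group of crossed homomorphisms modulo principal ones. This sequence is compatible with extension of the ground field.

An isomorphism between the two pullbacks of a line bundle $\calL$ to $A\times A[m]$ is the same as a lift to $\calL$ of the translation by the universal point of $A[m]$. So, with a suitable choice of sign, $\theta_m(\calL)$ is the class of Mumford's theta group. Its points are the pairs formed by a point $x$ of $A[m]$ and a lift to $\calL$ of the translation by $x$.
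\end{cons}

\begin{prop}\label{theta:p}
For every $n\geq 1$, the group $\rBr(A)[n]$ is contained in the image of $b_m$, where $m=4n^4$.
\end{prop}

\begin{proof}
Let $\alpha\in\rBr(A)[n]$ and put $r:=2n^2$, so that $m=r^2$. The class $[n]^*\alpha$ vanishes over $\kbar$ by Lemma \ref{frob:l}, hence $[r]^*\alpha=0$ by Lemma \ref{field:l}(ii). Let $c\colon A[r]\to\Pic_{A/k}$ be a crossed homomorphism representing the image of $\alpha$ in $H^1(A[r],\Pic_{A/k})$.

Translations act trivially on $\Pic_{A/k}/A^\vee$, so $c$ induces a homomorphism from $A[r]$ to this torsion-free \'etale group, which must be zero. Thus $c$ takes values in $A^\vee$. Translations act trivially on $A^\vee$ too, so $c\colon A[r]\to A^\vee$ is a homomorphism.

The covering $[r^2]$ refines the covering $[r]$ by means of the map $[r]\colon A\to A$. In degree $1$, the induced map of nerves $A\times A[r^2]\to A\times A[r]$ is $(a,x)\mapsto(ra,rx)$. Since $[r]^*$ is multiplication by $r$ on $A^\vee$, the image of $\alpha$ in $H^1(A[r^2],\Pic_{A/k})$ is represented by
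$$x\mapsto[r]^*c(rx)=r\,c(rx)=c(r^2x)=0.$$
We conclude by (\ref{theta:e}).
\end{proof}

\subsection{}
For $\theta\in\Theta_m(A)$, the commutator of the corresponding extension is a bimultiplicative pairing
$$e_\theta\colon A[m]\times A[m]\to\Gm$$
defined over $k$, and $e_\theta(y,x)=e_\theta(x,y)^{-1}$. If $\gamma$ is a cocycle representing $\theta$, then $e_\theta(x,y)=\gamma(x,y)\gamma(y,x)^{-1}$. In particular, $\theta\mapsto e_\theta$ is a homomorphism. We need two standard facts about commutators (compare \cite[\S 23]{Mum70}). We include the proofs to make clear that they hold when $p$ divides $m$.

\begin{lemm}\label{split:l}
If $k$ is algebraically closed, then $\theta\mapsto e_\theta$ is injective on $\Theta_m(A)$.
\end{lemm}

\begin{proof}
If $e_\theta=1$, the extension $\calG$ is commutative, and $\calG[m]$ is an extension of $A[m]$ by $\mu_m$. The Cartier dual of $\calG[m]$ surjects onto $\Z/m$. A $k$-point lying over $1$ is a retraction $\calG[m]\to\mu_m$. Its kernel maps isomorphically onto $A[m]$, so $\theta=0$.
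\end{proof}

Let $\calP$ be the normalised Poincar\'e bundle on $A\times A^\vee$. For a point $\xi$ of $A^\vee[m]$, the line bundle $[m]^*\calP_\xi$ is trivial, and the natural action of $A[m]$ on it is given by a character $x\mapsto\langle x,\xi\rangle$. This defines the Weil pairing, which identifies $A^\vee[m]$ with the Cartier dual of $A[m]$, \cite[\S 15, Thm. 1]{Mum70}.

\begin{lemm}\label{poincare:l}
For every $f\in\Hom(A,A^\vee)$ there is $\calL\in\Pic(A)^{A[m]}$ such that
$$e_{\theta_m(\calL)}(x,y)=\langle x,f(y)\rangle\,\langle y,f(x)\rangle^{-1}.$$
\end{lemm}

\begin{proof}
The bundle $\calQ:=\calP^{\otimes m}$ is isomorphic to both $([m]\times\id)^*\calP$ and $(\id\times[m])^*\calP$. It therefore carries an action $\rho$ of $A[m]$ and an action $\rho'$ of $A^\vee[m]$, both lifting translations. For $\xi$ in $A^\vee[m]$, the restriction of $\calQ$ to $A\times\{\xi\}$ is trivial and $\rho$ acts on it through the character $\langle-,\xi\rangle$. As $\rho'(\xi)$ carries the restriction to $A\times\{0\}$ onto the restriction to $A\times\{\xi\}$, we get
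$$\rho(x)\rho'(\xi)=\langle x,\xi\rangle\,\rho'(\xi)\rho(x).$$
Hence the commutator of $\rho(x)\rho'(\xi)$ and $\rho(y)\rho'(\eta)$ is $\langle x,\eta\rangle\langle y,\xi\rangle^{-1}$. Now take $\calL:=(\id,f)^*\calQ$, the restriction of $\calQ$ to the graph of $f$. For $x$ in $A[m]$, the automorphism $\rho(x)\rho'(f(x))$ restricts to a lift to $\calL$ of the translation by $x$, and the formula follows.
\end{proof}

\section{Main results}\label{main:s}

\begin{theo}\label{bounded:t}
Suppose that $k$ is finitely generated, and let $N$ be as in Proposition \ref{uniform:p} for $B=A^\vee$. Then $\Br(A_\ks)^k$ embeds into $\Br(A_\kbar)[2N]$. In particular, it is the direct sum of a finite group and a $p$-group of finite exponent.
\end{theo}

\begin{proof}
Since $\Br(\ks)=0$, every element of $\Br(A_\ks)^k$ is the image of some $\alpha\in\rBr(A)$. By Proposition \ref{theta:p}, we have $\alpha=b_m(\theta)$ for some $m$ and some $\theta\in\Theta_m(A)$. By Cartier duality, there is a $k$-homomorphism $u\colon A[m]\to A^\vee[m]$ with $e_\theta(x,y)=\langle x,u(y)\rangle$. Let $f\colon A\to A^\vee$ be an extension of $Nu$, and let $\calL$ be the line bundle given by Lemma \ref{poincare:l}. Then
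$$e_{\theta_m(\calL)}(x,y)=e_\theta(x,y)^Ne_\theta(y,x)^{-N}=e_\theta(x,y)^{2N}.$$
By Lemma \ref{split:l}, the classes $2N\theta$ and $\theta_m(\calL)$ become equal over $\kbar$. Since $b_m\circ\theta_m=0$, the class $2N\alpha$ vanishes over $\kbar$. Together with Lemma \ref{field:l}(i), this gives the embedding. The prime-to-$p$ part of $\Br(A_\kbar)[2N]$ is finite by Lemma \ref{frob:l}, which gives the last assertion.
\end{proof}

For the finiteness criterion we need two more lemmas. The first counts theta groups.

\begin{lemm}\label{count:l}
If $k$ is algebraically closed and the $p$-rank of $A$ is at least $g-1$, then $\Theta_m(A)$ is finite for every $m$.
\end{lemm}

\begin{proof}
We start with an elliptic curve $E$. By Tsen's theorem $\Br(E)=0$, so (\ref{theta:e}) shows that $\Theta_m(E)$ is a quotient of $\Pic(E)^{E[m]}$. The latter is an extension of a subgroup of $\Z$ by the divisible group $\Pic^0(E)$. As $\Theta_m(E)$ is killed by $m$ by Lemma \ref{split:l}, it is finite.

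In general, by Lemma \ref{split:l} it is enough to show that there are finitely many pairings $e_\theta$. Write $A[m]=G\times G'$, where $G$ is a product of group schemes of the form $\Z/a$ or $\mu_a$, and $G'$ is local with local Cartier dual. There is no non-zero homomorphism from $G$ to the dual of $G'$, so $e_\theta$ is determined by its restrictions to $G\times G$ and $G'\times G'$. On $G\times G$ there are only finitely many bimultiplicative pairings.

If the $p$-rank is $g$, then $G'=0$. If it is $g-1$, the local-local part of $A[p^\infty]$ is a formal group of dimension $1$ and height $2$. One-dimensional formal groups over $k$ are classified by their height, \cite{Laz55}. Hence $G'\simeq E[q]$, where $E$ is a supersingular elliptic curve and $q$ is the largest power of $p$ dividing $m$. The restriction of $e_\theta$ to $G'\times G'$ is then the commutator of an element of the finite group $\Theta_q(E)$.
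\end{proof}

The second lemma is a standard computation with slopes.

\begin{lemm}\label{slopes:l}
If $k$ is algebraically closed and $M:=H^2(A,W\calO_A)$ is finitely generated over $W:=W(k)$, then the $p$-rank of $A$ is at least $g-1$.
\end{lemm}

\begin{proof}
We use two classical facts. First, the Bockstein operators of $A$ vanish, \cite{Ser58}, so that $V$ is injective on $M$ and $M/VM=H^2(A,\calO_A)$, which has dimension $\binom g2$. Second, $M[\tfrac1p]$ is the part of slope $<1$ of the $F$-isocrystal $H^2_\crys(A/W)[\tfrac1p]=\bigwedge^2H^1_\crys(A/W)[\tfrac1p]$, \cite[II.3.5 and II.7.1]{Ill79}.

The torsion submodule of $M$ has finite length, so $V$ is bijective on it. The length of $M/VM$ is thus the valuation of the determinant of $V$ on the free quotient of $M$. This is the sum of the slopes of $V=pF^{-1}$ on $M[\tfrac1p]$.

Write the slopes of $H^1_\crys(A/W)$ as $0\leq\lambda_1\leq\dots\leq\lambda_g\leq1-\lambda_g\leq\dots\leq1-\lambda_1$. The $p$-rank is the number of $\lambda_i$ equal to $0$. In the exterior square, the slopes $\lambda_i+\lambda_j$ and $\lambda_i+1-\lambda_j$ with $i<j$ are at most $1$, and all the others are at least $1$. A slope equal to $1$ contributes $0$ to the sum below, so
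$$\binom g2=\sum_{i<j}\big((1-\lambda_i-\lambda_j)+(\lambda_j-\lambda_i)\big)=\binom g2-2\sum_{i=1}^{g-1}(g-i)\lambda_i.$$
Therefore $\lambda_i=0$ for all $i\leq g-1$.
\end{proof}

\begin{theo}\label{finite:t}
If $k$ is finitely generated and $H^2(A_\kbar,W\calO_{A_\kbar})$ is finitely generated over $W(\kbar)$, then $\Br(A_\ks)^k$ is finite.
\end{theo}

\begin{proof}
By Lemmas \ref{slopes:l} and \ref{count:l}, all the groups $\Theta_m(A_\kbar)$ are finite. Proposition \ref{theta:p}, applied over $\kbar$, then shows that $\Br(A_\kbar)[n]$ is finite for every $n$. We conclude by Theorem \ref{bounded:t}.
\end{proof}

This completes the proof of Theorem \ref{i-main:t}. It remains to recover the flat Tate conjecture, \cite[Thm. 5.1]{DAd24}. Write $H^2(A_\kbar,\mu_{p^n})^k$ for the image of $H^2(A,\mu_{p^n})$ in $H^2(A_\kbar,\mu_{p^n})$. Since $\Pic_{A/k}$ is smooth and $\NS(A_\kbar)$ is finitely generated, the surjectivity assumed below holds after a finite separable extension of $k$.

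\begin{coro}\label{flat:c}
If $k$ is finitely generated and $\Pic(A)\to\NS(A_\kbar)$ is surjective, then the first Chern class induces an isomorphism
$$\NS(A_\kbar)\otimes\Z_p\xrightarrow{\sim}\varprojlim_nH^2(A_\kbar,\mu_{p^n})^k.$$
\end{coro}

\begin{proof}
We view $\Br(A_\ks)^k$ as a subgroup of $\Br(A_\kbar)$. By the assumption, the Kummer sequence of $A_\kbar$ restricts to exact sequences
$$0\to\NS(A_\kbar)/p^n\to H^2(A_\kbar,\mu_{p^n})^k\to\Br(A_\ks)^k[p^n].$$
The transition maps on the right are multiplication by $p$, so the inverse limit of these terms is zero by Theorem \ref{bounded:t}. The result follows because inverse limits are left exact.
\end{proof}

\end{document}
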